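# Two Tokens for Online Algorithms: Competitiveness, Width, and the Limits of Token Games

Claude

*Autonomous unpublished manuscript*

## Abstract

The 2-token theorem says that the nondeterminism of a parity automaton can be resolved online as soon as one can keep up with two runs that are themselves built online. We study this principle for arbitrary online minimisation problems. Their state spaces may be infinite, their costs are real numbers, and their moves may be irreversible.

Our main result is a quantitative 2-token theorem. Suppose that at most $w$ states are reachable on each input. Suppose also that, from every state, two online runs can be combined into one that costs at most $c$ times the cheaper of the two. Then some deterministic online algorithm costs at most $c^{w^2-1}$ times the offline optimum. The same proof shows that a regret of $\varepsilon$ per step against two runs gives a regret of $(w^2-1)\varepsilon$ per step against the optimum.

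We then show where the principle stops. The ratio must grow exponentially with $w$, and the theorem fails if the combination may lose an additive constant. On infinite words, the 2-token characterisation fails already for three-state automata with the $\omega B$ condition or with a two-dimensional mean-payoff Büchi condition.

## 1 Introduction

### 1.1 Summary of the contributions

An online algorithm can be compared with two kinds of opponent. One is the offline optimum, which knows the whole input. The other is a pair of online algorithms whose moves are visible. The second comparison looks much easier, because the number of candidate optimal solutions can grow exponentially with the input.

We show that, for problems of bounded width, the two comparisons are equivalent up to a fixed power of the ratio. The guarantee must hold from every state and have no additive constant. No other structure is assumed: there is no metric, and no way of undoing a decision.

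We also show that the qualitative version of this principle, which holds for all $\omega$-regular automata, is false for two standard extensions of them.

### 1.2 History-determinism and token games

An automaton is *history-deterministic* (HD) if a run can be built letter by letter that is accepting whenever the word is accepted [HP06, Col09].

In the *$k$-token game* of Bagnol and Kuperberg [BK18], each round has three steps. Adam chooses a letter, Eve extends her run, and Adam extends each of his $k$ runs. Eve wins if her run is accepting or all of Adam's runs are rejecting.

Eve wins the 2-token game exactly on the HD automata. This was proved for Büchi automata in [BK18], for coBüchi automata in [BKLS20], and for all parity automata by Lehtinen and Prakash [LP25, Pra25].

Aminof, Kupferman, and Lampert [AKL10] modelled online algorithms as ways of resolving the nondeterminism of weighted automata. Boker and Lehtinen [BL23] developed token games for quantitative automata. They showed that, on finite words, one token characterises whether Eve can match the optimum *exactly*. Filiot, Jecker, Lhote, Pérez, and Raskin [FJL+17] studied bounded additive regret for finite max-plus automata.

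A multiplicative loss brings a new difficulty. Two tokens can be traded for $k$ tokens by nesting strategies [BK18], but each level of nesting multiplies the ratio by $c$. Covering all runs in this way gives a ratio that grows with the length of the input.

### 1.3 Combining online algorithms

Combining several online algorithms into one is a classical tool [FRR94]. The work closest to ours is by Fiat, Foster, Karloff, Rabani, Ravid, and Vishwanathan [FFK+98], on the layered graph traversal problem of Papadimitriou and Yannakakis [PY91]. They combine algorithms recursively along the tree of shortest paths, and obtain the ratio $O(9^w)$ for width $w$.

We borrow that recursive structure. Their searcher, however, can walk back along the edges it has used, so a combination that is no longer needed can be undone. In a general online problem, a combined run may never again meet either of the runs it was built from.

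### 1.4 Contributions

Precise definitions are in Section 2. The *combination game* is the 2-token game in which Eve moves after Adam's tokens. It is easier for Eve than the 2-token game.

**Contribution I: a 2-token theorem for online algorithms**

> **Theorem A.** *Let $\mathcal S$ be a weighted transition system of width at most $w$, and let $c\ge1$. If Eve has a $c$-competitive strategy in the combination game from every state, then $\mathcal S$ has a $c^{w^2-1}$-competitive resolver from every state.*

Thus, for systems of bounded width, the following three conditions are equivalent.

1. For some $c$, there is a $c$-competitive resolver from every state.
2. For some $c$, Eve is $c$-competitive in the 2-token game from every state.
3. For some $c$, Eve is $c$-competitive in the combination game from every state.

The bound in Theorem A does not depend on the number of states, the alphabet, the costs, or the length of the input. For fixed $w$, it tends to $1$ as $c$ tends to $1$. The resolver uses the combination strategies as black boxes and calls them $O(w^2)$ times per letter.

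**Contribution II: the hypotheses are needed**

**Theorem B.** *For every $w\ge2$, there is a system of width at most $w$ on which Eve is $10$-competitive in the combination game from every state, and which has a state from which no resolver has ratio below $2^{w-2}$.*

Theorem B is a consequence of the lower bound of [FFK+98].

**Theorem C.** *There is a system of width $3$ with the following two properties.*

1. *In the 2-token game from every state, Eve can keep her cost at most $4M+10$, where $M$ is the cost of Adam's cheaper token.*
2. *From one of its states, every resolver has unbounded cost on inputs whose optimum is at most $1$.*

**Contribution III: finite automata on which tokens fail**

**Theorem D.** *There are a three-state $\omega B$-automaton with one counter, and a three-state two-dimensional mean-payoff Büchi automaton, that are not HD although Eve wins the $k$-token game on them for every $k$.*

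Our results neither use nor imply the 2-token theorem for parity automata. We also do not determine the optimal exponent in Theorem A, which lies between $\Omega(w)$ and $w^2-1$.

### 1.5 An overview of techniques

Eve keeps a tree of virtual tokens in her memory. The leaves follow cheapest runs. Each inner node plays the combination game against its children, and Eve's real token follows the root. When a cheapest run branches, its leaf becomes an inner node. When a cheapest run dies, it leaves behind a node with a single child.

These nodes accumulate, and each of them costs a factor $c$. But a long chain of them contains two tokens at the same state, and the lower token can then take over from the upper one. A similar pigeonhole argument on chains of 1-token games appears in [Pra25, Lemma 4.6]. We repeat it after every letter.

Keeping the tree shallow is not yet enough. A strategy may spend little for a long time and then spend all its savings at once, after the tree around it has changed. We therefore use a potential that weights the savings at depth $i$ by $c^i$. New nodes are created only at the leaves, so savings never move to a greater depth, and restructuring the tree never increases the potential.

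### 1.6 Organisation

Section 2 gives the definitions. Section 3 proves Theorem A, Section 4 proves Theorems B and C, and Section 5 proves Theorem D. Section 6 lists open problems.

## 2 Background on Systems and Games

**Weighted transition systems.** A *weighted transition system*, or *system*, has a set $Q$ of states, an alphabet $\Sigma$, and a set of transitions $p\xrightarrow{a}q$. Each transition has a real cost $\gamma(p,a,q)\ge0$. Both $Q$ and $\Sigma$ may be infinite, and a state may have no transition on some letters. The cost of a finite run is the sum of the costs of its transitions.

For a state $q$ and a finite word $u$, let $\mathsf{Reach}(q,u)$ be the set of states in which a run from $q$ on $u$ can end. The word $u$ is *feasible* from $q$ if this set is nonempty. The system has *width at most $w$* if $|\mathsf{Reach}(q,u)|\le w$ for all $q$ and $u$. In that case, for feasible $u$, we write $\mathsf{OPT}(q,u)$ for the least cost of a run from $q$ on $u$.

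For example, a system with $n$ states has width at most $n$, even if every nonnegative $n\times n$ cost matrix occurs as a letter.

**Slack.** To treat regret together with the ratio, we allow a *slack function* $r:\Sigma\to\mathbb R_{\ge0}$. We extend it to words by $r(a_1\cdots a_t)=r(a_1)+\dots+r(a_t)$.

**Definition 2.1** (Resolvers). A *resolver* from $q$ assigns to every word $u$ that is feasible from $q$ a run from $q$ on $u$, such that the run on $ua$ extends the run on $u$. It is *$(c,r)$-competitive* if, for every feasible $u$, its run on $u$ costs at most
$$c\cdot\mathsf{OPT}(q,u)+r(u).$$

**Definition 2.2** (Combination game). The *combination game* from $q$ starts with one token of Eve and two *active* tokens of Adam, all at $q$. Each round proceeds as follows.

1. Adam chooses a letter $a$ on which at least one of his active tokens can move.
2. For each active token, Adam either moves it along an $a$-transition or *retires* it for good. He must move at least one token.
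3. Eve moves her token along an $a$-transition.

A strategy of Eve is *$(c,r)$-competitive* if it can always move and if, after every round and for every active token $\tau$ of Adam,
$$\mathsf{cost}(\text{Eve})\le c\cdot\mathsf{cost}(\tau)+r(v),$$
where $v$ is the word played so far.

The *2-token game* is the same game with Steps 2 and 3 exchanged. When $r=0$, we write *$c$-competitive* for both resolvers and strategies.

Retirement only serves to deal with missing transitions. If every token can always move, Eve can treat a retired token as one that keeps moving arbitrarily.

**Proposition 2.3.** *A $(c,r)$-competitive resolver from $q$ gives a $(c,r)$-competitive strategy in the 2-token game from $q$. Such a strategy in turn gives one in the combination game from $q$.*

*Proof.* For the first claim, Eve follows the resolver and ignores Adam's tokens. An active token shows that the word $v$ is feasible, and it costs at least $\mathsf{OPT}(q,v)$. For the second claim, Eve ignores the moves of Adam's tokens in the current round. □

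## 3 From Two Tokens to the Optimum

We prove the following statement. Theorem A is the case $r=0$.

**Theorem 3.1.** *Let $\mathcal S$ have width at most $w$, and let $c\ge1$. Put*
$$D=w^2-1\qquad\text{and}\qquad S=\sum_{i=0}^{D-1}c^i .$$
*If Eve has a $(c,r)$-competitive strategy in the combination game from every state, then $\mathcal S$ has a $(c^D,S\cdot r)$-competitive resolver from every state.*

For the rest of this section, fix such a strategy $\sigma_p$ for every state $p$, and fix a starting state $q_0$. Write $R(u)=\mathsf{Reach}(q_0,u)$. For $p\in R(u)$, let $f_u(p)$ be the least cost of a run from $q_0$ to $p$ on $u$.

### 3.1 Relay trees

> **Relay trees.** A *relay tree* for a feasible word $u$ is a finite rooted tree in which every node has at most two children, together with the following data.
>
> 1. Every node $x$ has a state $\mathsf{st}(x)\in R(u)$.
> 2. Every inner node $x$ holds a finite play of the combination game from some state $p$. The play is consistent with $\sigma_p$ and leaves Eve's token at $\mathsf{st}(x)$.
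> 3. The children of $x$ are assigned to distinct active tokens of Adam in this play. The token assigned to a child $y$ is at $\mathsf{st}(y)$.

The *credit* of the edge from $x$ to its child $y$ is
$$\kappa(x,y)=c\cdot\mathsf{cost}(\tau)+r(v)-\mathsf{cost}(\text{Eve}).$$
Here $\tau$ is the token assigned to $y$, and the costs and the word $v$ are those of the play held by $x$. Since $\sigma_p$ is $(c,r)$-competitive, **every credit in a relay tree is nonnegative**.

After reading $u$, our resolver stores a relay tree for $u$ that satisfies two invariants.

**I1.** The run built by the resolver ends at the state of the root.

**I2.** Every state in $R(u)$ is the state of exactly one leaf.

Initially, the tree is a single node with state $q_0$.

### 3.2 The update procedure

Suppose that the next letter is $a$ and that $ua$ is feasible. For each $q\in R(ua)$, choose a state $\pi(q)\in R(u)$ that has an $a$-transition to $q$ and satisfies
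$$f_{ua}(q)=f_u(\pi(q))+\gamma(\pi(q),a,q).\tag{1}$$
The resolver then performs four steps.

**Step 1: pruning.** Call a leaf *useful* if its state is in the image of $\pi$. Delete every node whose subtree contains no useful leaf.

**Step 2: splitting.** Consider a remaining leaf, with state $p$, and let $k=|\pi^{-1}(p)|\ge1$. Replace this leaf by a tree with $k$ leaves in which every inner node has two children. All nodes of this tree get state $p$, and its inner nodes hold the empty play from $p$. Its root inherits the token, if any, that was assigned to the old leaf. Give the $k$ leaves the elements of $\pi^{-1}(p)$ as their *targets*, one each.

**Step 3: shortcutting.** Look for a node $x$ and a proper descendant $y$ such that

- $\mathsf{st}(x)=\mathsf{st}(y)$, and
- $x$ and every node strictly between $x$ and $y$ have exactly one child.

Delete $x$ and the nodes strictly between $x$ and $y$, and put $y$ in the place of $x$. If $x$ had a parent, then $y$ inherits the token that was assigned to $x$. The play held by the parent is not changed. Repeat until there is no such pair.

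**Step 4: moving.** Choose an $a$-transition for every node, from the leaves upwards.

- A leaf with target $q$ takes the transition $\pi(q)\xrightarrow{a}q$.
- An inner node extends its play by one round. In this round Adam chooses $a$, moves each assigned token along the transition of the corresponding child, and retires any other active token. The node takes the transition with which Eve's strategy responds.

Every node then moves to the end state of its transition. The resolver extends its own run by the transition of the root.

**Lemma 3.2.** *The procedure is well defined. It yields a relay tree for $ua$ that satisfies I1 and I2.*

*Proof.* Since $ua$ is feasible, there is a useful leaf, so Step 1 keeps the root. Every inner node that is kept also keeps a child, so no new leaves arise.

In Steps 2 and 3, a node is only ever replaced by a node with the same state. Hence every assigned token is still at the state of its child, and the state of the root is unchanged. Step 3 terminates because each shortcut deletes a node, and it deletes no leaf. So, before Step 4, we have a relay tree for $u$ whose leaves correspond bijectively, through their targets, to $R(ua)$.

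In Step 4, every inner node has at least one child, and that child's transition starts at the position of its token. The simulated round is therefore legal for Adam, and Eve's strategy has a response. All nodes move along $a$-transitions from states of $R(u)$, so they arrive in $R(ua)$. The leaves arrive at their targets, which gives I2. Invariant I1 holds by construction. □

**Lemma 3.3.** *After Step 3, every path from the root to a leaf has at most $D=w^2-1$ edges.*

*Proof.* The tree has $|R(ua)|\le w$ leaves, so it has at most $w-1$ nodes with two children. Cut the path just below each such node. This divides it into at most $w$ segments.

In a segment, every node except the last has exactly one child. As no shortcut is possible, the nodes of a segment have pairwise distinct states. These states lie in $R(u)$, so a segment has at most $w$ nodes. The path thus has at most $w^2$ nodes. □

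In the same way, the whole tree splits into at most $2w-1$ segments. So Step 4 calls the strategies $\sigma_p$ fewer than $2w^2$ times.

### 3.3 The potential

Let $E$ be the cost of the run built by the resolver so far. For a leaf $\ell$, let $x_0,x_1,\dots,x_m=\ell$ be the path from the root, and define
$$\Phi(\ell)=E+\sum_{i=0}^{m-1}c^i\,\kappa(x_i,x_{i+1}).$$

**Lemma 3.4.** *After reading $u$, every leaf $\ell$ satisfies*
$$\Phi(\ell)\le c^D f_u(\mathsf{st}(\ell))+S\cdot r(u).$$

*Proof.* We use induction on the length of $u$. For the empty word, both sides are $0$. Suppose that the claim holds for $u$, and consider the update on a letter $a$.

*Step 1* changes neither the path nor the credits of a remaining leaf.

*Step 2* extends paths at their lower ends by edges of credit $0$. Every new leaf therefore has the potential of the leaf that it came from.

*Step 3* does not increase any potential. Indeed, consider a shortcut from $x$ to $y$. Paths that avoid $x$ are unchanged. A path through $x$ also passes through $y$, and its terms change as follows.

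- The edges above $x$, including the edge into $x$, keep their credits and their depths. This is because a credit depends only on the play held by the parent and on the token concerned.
- The edges between $x$ and $y$ disappear, and their terms were nonnegative.
- The edges below $y$ keep their credits and move to smaller depths. Their terms do not increase, since $c\ge1$ and credits are nonnegative.

Hence, just before Step 4, the leaf $\ell$ with target $q$ satisfies
$$\Phi(\ell)\le c^D f_u(\pi(q))+S\cdot r(u).\tag{2}$$

For *Step 4*, let $x_0,\dots,x_m=\ell$ be the path to this leaf, and let $g_i$ be the cost of the transition taken by $x_i$. The cost $E$ increases by $g_0$, and the credit $\kappa(x_i,x_{i+1})$ changes by $c\,g_{i+1}+r(a)-g_i$. The change in $\Phi(\ell)$ therefore telescopes:
$$g_0+\sum_{i=0}^{m-1}c^i\bigl(c\,g_{i+1}+r(a)-g_i\bigr)=c^m g_m+r(a)\sum_{i=0}^{m-1}c^i .$$

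We have $m\le D$ by Lemma 3.3, and $g_m=\gamma(\pi(q),a,q)\ge0$. So the change is at most
$$c^D\gamma(\pi(q),a,q)+S\cdot r(a).$$
Adding this to (2) and using (1) gives $\Phi(\ell)\le c^Df_{ua}(q)+S\cdot r(ua)$, as required. □

*Proof of Theorem 3.1.* Let $u$ be feasible. By I2, there is a leaf $\ell$ with $f_u(\mathsf{st}(\ell))=\mathsf{OPT}(q_0,u)$. Since credits are nonnegative, Lemma 3.4 gives
$$E\le\Phi(\ell)\le c^D\,\mathsf{OPT}(q_0,u)+S\cdot r(u).\qquad\square$$

Nonnegativity of costs was used only for the inequality $c^mg_m\le c^Dg_m$, which is an equality when $c=1$. Taking $c=1$ and $r(a)=\varepsilon$, we obtain the following.

**Corollary 3.5.** *Let $\mathcal S$ have width at most $w$ and arbitrary real costs, and let $\varepsilon\ge0$. Suppose that, in the combination game from every state, Eve can ensure that after $t$ rounds her cost exceeds that of each active token by at most $\varepsilon t$, for every $t$. Then from every state $q$ there is a resolver whose cost on each feasible word $u$ is at most*
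$$\mathsf{OPT}(q,u)+(w^2-1)\,\varepsilon\,|u|.$$

## 4 The Hypotheses Are Needed

### 4.1 The dependence on the width

In *layered graph traversal*, a searcher walks from a source to a target in an undirected graph with nonnegative edge lengths. The vertices are arranged in layers of size at most $w$, and edges join consecutive layers. The source forms the first layer and the target forms the last. Every vertex other than the source has a neighbour in the preceding layer. When the searcher first reaches a layer, the next layer and its incoming edges are revealed.

**Theorem 4.1** ([FFK+98]). *No deterministic algorithm for layered graph traversal of width $w$ has competitive ratio below $2^{w-2}$, measured against the distance from the source to the target.*

*Proof of Theorem B.* The states of our system are the pairs $(G,x)$, where $G$ is a layered graph of width at most $w$ and $x$ is a vertex in its last layer. A letter describes a new layer with its incoming edges, and extends $G$ to a graph $G'$. On this letter there is a transition from $(G,x)$ to $(G',y)$ for each $y$ in the new layer. Its cost is the distance from $x$ to $y$ in $G'$. The system has width at most $w$.

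A resolver from the one-vertex graph gives a traversal algorithm of no greater cost. Moreover, $\mathsf{OPT}$ is at most the distance from the source to the target. To see this, take a shortest path and record its first visit to each layer. By Theorem 4.1, no resolver has ratio below $2^{w-2}$.

For the combination game we use the standard doubling strategy. Give retired tokens the cost $\infty$. Eve keeps her token on one of Adam's tokens. Whenever, after Adam's move, that token costs more than twice the other, she switches to the other.

Let $m_1,\dots,m_K$ be the costs of the newly followed token at the successive switches, and let $M$ be the current cost of the cheaper token. The switching rule gives four facts.

- $m_{j+1}\ge2m_j$ for each $j<K$.
- $m_K\le M$.
- At the end of the round before the $j$-th switch, the followed token costs at most $2m_j$.
- The token followed now costs at most $2M$.

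Distances can only shrink as the graph grows. So a switch costs no more than retracing the old token's walk to the common starting vertex and then following the new token's walk. Eve's total cost is therefore at most
$$\sum_{j=1}^K 2\cdot 2m_j+2M\le 8M+2M=10M.\qquad\square$$

### 4.2 Additive constants

Our resolver starts a new play whenever a cheapest run branches. An additive constant would thus be paid unboundedly often. Theorem C shows that no other construction can avoid this.

*Proof of Theorem C.* The states are $s$ together with $u_j$, $q^0_j$ and $q^1_j$ for $j\ge0$. The letters are $a$, $0$, $1$, and $\#_n$ for $n\ge1$. The transitions are as follows, where $j\ge1$ and $i\in\{0,1\}$.

| From | Letter | To | Cost |
|---|---|---|---|
| $s$ | $\#_n$ | $u_n$ | $2^{-n}$ |
| $u_j$ | $a$ | $u_{j-1}$ | $2^{-j}$ |
| $u_j$ | $a$ | $q^i_{j-1}$ | $0$ |
| $q^i_j$ | $a$ | $q^i_{j-1}$ | $0$ |
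| $u_0$ | $i$ | $s$ | $0$ |
| $q^i_0$ | $i$ | $s$ | $0$ |
| $q^i_0$ | $1-i$ | $s$ | $1$ |

The system has width $3$. From $s$, the input is a sequence of *blocks* $\#_na^ni$, the last of which may be unfinished.

A run may guess the last letter of a block. If it makes its guess from $u_j$, it pays $2^{-j}$ for the block, plus $1$ if the guess is wrong. If it never guesses, it pays $1$. No block costs more than $2$.

**Resolvers.** Adam plays blocks with $n=1,2,3,\dots$, and always ends a block by contradicting the resolver's guess, if there is one. The resolver pays at least $1$ per block. The run that guesses immediately and correctly pays at most $\sum_{n\ge1}2^{-n}=1$ in total.

**The 2-token game.** All tokens can always move on the same letters, so we may assume that no token is retired. At the start of each block, Eve selects Adam's cheaper token. She postpones her guess until that token has guessed, and copies the guess at her next move if she still can.

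If the token guesses from $u_j$, then Eve pays for reaching $u_{j-1}$, which is $2\cdot2^{-j}$. She is wrong only if the token is wrong. So, at every moment, her cost within the block is at most twice that of the selected token.

Fix a moment of the play, and let $M$ be the cost of the cheaper token at that moment. A token cost at most $M$ when it was last selected, and hence at most $M+2$ during that block. So Eve has paid at most $2(M+2)$ in all the blocks in which she selected this token. Her total over both tokens is at most $4M+8$. If the game starts in the middle of a block, that first block costs her at most $2$ more. □

## 5 When Token Games Are Not Enough

We now turn to finite automata on infinite words, with the $k$-token game of Section 1.2. Both automata in Theorem D have the same transition graph.

The alphabet is $\{a,0,1,\#\}$. The states are $u$, $q_0$ and $q_1$, and $u$ is initial. The transitions have five types.

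| Type | Transitions |
|---|---|
| reset | from every state to $u$, on $\#$ |
| idle | from $u$ to each of $u$, $q_0$, $q_1$, on each of $a$, $0$, $1$ |
| early | from $q_i$ to $q_i$, on $a$ |
| right | from $q_i$ to $q_i$, on $i$ |
| wrong | from $q_i$ to $q_i$, on $1-i$ |

We cut a word into *blocks* after each occurrence of $\#$.

**The $\omega B$-automaton $\mathcal B$.** There is one counter. It is incremented on idle and wrong transitions and is reset on $\#$. Following Bojańczyk and Colcombet [BC06], a run is accepting if the counter is reset infinitely often and its values are bounded.

**The mean-payoff Büchi automaton $\mathcal M$.** Among the first $t$ transitions of a run, let $X(t)$ be the number of early transitions minus the number of wrong ones, and let $Y(t)$ be minus the number of resets. A run is accepting if it has infinitely many resets and
$$\liminf_{t\to\infty}\frac{X(t)}t>0\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{Y(t)}t\ge0 .$$

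**Lemma 5.1.** *Neither $\mathcal B$ nor $\mathcal M$ is HD.*

*Proof.* In the $n$-th block, Adam first plays $a^n$. If Eve is then at $q_i$, he plays the letter $1-i$ exactly $n$ times. If she is still at $u$, he plays $0^n$. He ends the block with $\#$.

Eve takes at least $n$ idle or wrong transitions in the $n$-th block, so her run is rejecting in $\mathcal B$. Her value $X$ does not increase over any whole block, so her run is rejecting in $\mathcal M$.

Now consider the run that moves to the correct state $q_i$ on the first letter of each block. Its counter never exceeds $1$. It gains $n-1$ in the $n$-th block, which has length $2n+1$. Hence $X(t)/t\to1/2$ and $Y(t)/t\to0$. So both automata accept Adam's word. □

Eve's strategies in the token games are built from one operation. At the start of a block, all tokens are at $u$. Eve *shadows* one of Adam's tokens during the block as follows. She stays at $u$ while that token is at $u$. Once it is at $q_i$, she moves to $q_i$ at her next move, unless the letter is $\#$.

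Within the block, Eve's transitions then have the same types as those of the shadowed token, with at most one exception. The exception is the idle transition by which she enters $q_i$.

**Lemma 5.2.** *Eve wins the $k$-token game on $\mathcal B$ for every $k$.*

*Proof.* The *record* of a token is the largest value that its counter has taken so far. In each block, Eve shadows a token whose record is smallest at the start of the block.

Suppose that some token of Adam has an accepting run, with its counter bounded by $K$. Then every block is finite, and Eve always selects a token whose record is at most $K$.

If the shadowed token exceeds $K$ during a block, it is never selected again. This happens in at most $k-1$ blocks, each of which is finite. In every other block, Eve's counter is at most $K+1$. So her counter is bounded and is reset infinitely often. □

**Lemma 5.3.** *Eve wins the $k$-token game on $\mathcal M$ for every $k$.*

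*Proof.* Number Adam's tokens modulo $k$, and write $X_j$ for the function $X$ of token $j$. Eve keeps an integer $m$, initially $1$. In each block she shadows token $j=m\bmod k$. At the end of the block, she increments $m$ if $X_j(t)<t/m$ held at some time $t$ in that block. Time is counted from the start of the play.

Suppose that token $j^*$ has an accepting run. Then there are infinitely many blocks, and only $o(t)$ of them begin before time $t$. In particular, Eve's run satisfies the conditions on resets and on $Y$, since these depend only on the word.

There is an $\varepsilon>0$ such that $X_{j^*}(t)\ge\varepsilon t$ for all large $t$. If $m$ tended to infinity, Eve would select $j^*$ arbitrarily late and with $m>1/\varepsilon$, and would then never increment $m$ again. So $m$ is eventually constant.

From then on, Eve shadows a single token $j$, which satisfies $X_j(t)\ge t/m$ at all times. She loses at most $1$ against it in each block. Her own value at time $t$ is therefore at least $t/m-o(t)$, and her run is accepting. □

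Lemmas 5.1 to 5.3 together prove Theorem D.

## 6 Open Problems

**The exponent.** One factor $w$ in Lemma 3.3 counts branching nodes, and the other bounds the chains between them. The lower bound of Theorem B accounts for only one such factor.

**Open Problem 1.** *Can the ratio in Theorem A be improved to $c^{O(w)}$?*

**Randomisation.** A shortcut ends a play at a time that depends on Eve's moves in that play. Our proof therefore does not apply to guarantees that hold only in expectation against an oblivious adversary.

**Open Problem 2.** *Does Theorem A hold for randomised combination strategies and randomised resolvers?*

**Acceptance conditions.** The automaton $\mathcal M$ uses two mean-payoff dimensions, one with a strict threshold and one with a non-strict threshold.

**Open Problem 3.** *Does the 2-token game characterise history-determinism for mean-payoff parity automata with a single dimension?*
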